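\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Cov}{\mathsf{C}}

\begin{document}
\begin{frontmatter}

\title{Self-dephasing beyond the loop expansion:\\
Absence of localization in a self-consistent bath for the 10-fold way}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isolated system of disordered fermions is dephased by its own density fluctuations. The standard theory of this effect works at one loop in the inverse conductance and prescribes a diffusive noise kernel. It leaves open a ``dephasing catastrophe,'' in which the particles and their bath localize together. We remove both approximations. The disorder is treated exactly, and the Gaussian bath is determined by the exact density correlator at all frequencies and distances. These conditions are the Keldysh saddle-point equations of a closed system of $N\to\infty$ fermion flavors with on-site interactions. We prove that they have no localized solution. For classical noise on the $d$-dimensional lattice, every time-averaged transition probability is at most a constant times $(\ln\ln t/\ln t)^{d/(4d+4)}$. This holds for every bounded disorder configuration with nondegenerate hopping, every nonzero coupling, and all 10 Altland-Zirnbauer classes, including those with no U(1) symmetry. It covers the exact infinite-temperature equations and Pauli-blocked noise at any temperature $T>0$. For the full quantum bath at any $T>0$, we prove that a finite sample in any equilibrium solution forgets a rearrangement of its particles. No assumption is made about the continuity of the bath spectrum. We discuss what is left open, including the existence of a nonzero dc conductivity.
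\end{abstract}

\end{frontmatter}

\tableofcontents

\section{Introduction}

Many-body localization (MBL) \cite{BAA,GMP,OH} is the failure of an isolated, disordered system to provide a heat bath for itself. Seen from the ergodic phase, the problem is circular. Density fluctuations destroy the interference that would localize the particles, but these fluctuations are produced by the motion of the same particles. One can therefore ask whether there is a self-consistent state in which particles and bath both stop. In this paper we answer this question for Gaussian baths, without expanding in the disorder or the interaction.

\subsection{The dephasing catastrophe and self-consistent baths}

Altshuler, Aronov, and Khmelnitsky (AAK) \cite{AAK} described dephasing by coupling the Cooperon to classical Gaussian noise. Liao, Levchenko, and Foster \cite{LLF} derived this description from the Keldysh sigma model, in a framework that applies to the Altland-Zirnbauer classes \cite{AZ} with at least a U(1) symmetry. For short-range interactions they found a non-Markovian noise kernel proportional to the diffusive density correlator. They estimated the dephasing rate in the self-consistent Born approximation, and proposed that dephasing might fail at a temperature $T_{MBL}>0$.

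Liao and Foster \cite{LF} found a candidate for this failure in $4-\epsilon$ dimensions. They named two missing ingredients: higher-order interference, and a self-consistent treatment of the bath. Davis and Foster \cite{DF} showed that perturbation theory in the diffusive noise breaks down at long times in wires. More recently, rare non-Gaussian voids were found to make dephasing subexponential in one and two dimensions \cite{McC,Jac}. All of these works start from a bath that already diffuses.

The feedback on the bath has been studied in other ways. Gopalakrishnan and Nandkishore \cite{GN} imposed self-consistency on linewidths. Time-dependent Hartree-Fock calculations interpret the Hartree potential as self-generated noise, and disagree on whether localization survives at strong disorder \cite{WGK,Pop}. For spins, Gaussian noise with a self-consistent covariance is the basis of dynamic mean-field theory \cite{spinDMFT}, which is solved numerically. On the rigorous side, a particle in a random potential diffuses when driven by \emph{external} Markov noise with a spectral gap \cite{Sch}. That theorem cannot be applied to a bath whose spectrum is unknown. The spectrum matters, since a quasiperiodic drive can leave localization intact \cite{BW}. To our knowledge, a localized solution of the self-consistent problem has not been excluded before.

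\subsection{Self-consistent noise theory and results}\label{sec:results}

Consider the lattice $\mathbb{Z}^d$ with $n$ orbitals per site, and let $P_x$ project onto site $x$. The static one-body Hamiltonian $h$ is arbitrary, subject to
\begin{equation}\label{eq:h}
\|h\|_\op\le W,\qquad
\|(P_{x'}hP_x)^{-1}\|_\op\le 1/w\quad\text{for nearest neighbors }x,x'.
\end{equation}
The second condition says that no bond is cut. We do not average over disorder. The bath couples to Hermitian on-site operators $O_x$ with $O_x^2=P_x$, such as the charge density. For a real, centered, stationary Gaussian field $\phi$, set
\begin{equation}\label{eq:U}
i\partial_t\,\UU=\Big[h+\sum_x\phi_x(t)O_x\Big]\UU,\qquad \UU(0)=1,\qquad
X(t)=\UU^\dagger(t)\,X\,\UU(t).
\end{equation}
We write $(X,Y)=\E\,\tr\,X^\dagger Y$, where $\E$ is the noise average and $\tr=n^{-1}\mathrm{Tr}$. The self-consistency condition is
\begin{equation}\label{eq:SC}
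\big(O_x(t),O_y\big)=\int e^{i\omega t}\,M_{xy}(d\omega),\qquad
\E\,\phi_x(t)\phi_y(0)=g^2\int e^{i\omega t}F(\omega)\,M_{xy}(d\omega).
\end{equation}
Here $g>0$, and $F$ is an even continuous function with
\begin{equation}\label{eq:F}
e^{-|\omega|/T}\le F(\omega)\le 1 .
\end{equation}
For $T=\infty$ we have $F=1$, and Eqs.~(\ref{eq:U}) and (\ref{eq:SC}) are the exact large-$N$ equations of a closed Hamiltonian system (Sec.~\ref{sec:model}). For $T<\infty$, $F$ models Pauli blocking. Solutions exist, and the solution is unique when $F=1$ (\ref{app}). The theory of Ref.~\cite{LLF} corresponds to replacing the correlator in Eq.~(\ref{eq:SC}) by a diffusion kernel and keeping the first interference correction to Eq.~(\ref{eq:U}).

The probability to move from $y$ to $x$ is $p_{xy}(t)=(P_x(t),P_y)$. Let $\bar p_{xy}(t)=t^{-1}\int_0^tp_{xy}(s)\,ds$, and define
\begin{equation}
L=\ln(t/t_0),\qquad t_0=W/g^2+1/W .
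\end{equation}
Our main result is that \emph{every solution of Eqs.~(\ref{eq:U}) and (\ref{eq:SC}) satisfies}
\begin{equation}\label{eq:main}
\sup_{x,y}\ \bar p_{xy}(t)\le C_d\left[\Big(\frac{W+g}{w}\Big)^{4}\,\frac{\ln L}{L}\right]^{\frac{d}{4d+4}}
\qquad\text{for } L\ge\max\big\{3,(4W/T)^{4/3}\big\}.
\end{equation}
The constant $C_d$ depends only on $d$. The right-hand side tends to zero however strong the disorder, however weak the interaction, and however low the temperature. In particular the Edwards-Anderson parameter $\lim_{t\to\infty}\bar p_{yy}(t)$ vanishes, and the time-averaged mean-square displacement grows at least as $(\ln t/\ln\ln t)^{1/(2d+2)}$.

Our second result removes the classical approximation at finite temperature. The large-$N$ equations then describe one fermion flavor, with Hamiltonian $\hat h$ and densities $\hat O_x$, coupled to a quantum bath. Let $\mathcal{A}$ be the algebra generated by the $\hat O_x$ and the $[\hat h,\hat O_x]$. Take a finite sample, any $T>0$, and any equilibrium solution $\langle\cdots\rangle$ as defined in Sec.~\ref{sec:saddle}. Then \emph{for every observable $B$ of the flavor, and all $V_k\in\mathcal{A}$ with $\sum_kV_k^\dagger V_k=1$,}
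\begin{equation}\label{eq:main2}
\lim_{t\to\infty}\frac1t\int_0^t ds\sum_k\big\langle V_k^\dagger B(s)V_k\big\rangle=\langle B\rangle .
\end{equation}
For spinless fermions on a connected sample, $\mathcal{A}$ contains all number-conserving operators of the flavor. A density wave or domain wall prepared at fixed particle number is therefore forgotten at every temperature and for every sample size. An MBL phase would remember it.

The reduction of the $N$-flavor Hamiltonian to these equations is a standard saddle-point calculation, which we do not make rigorous. Equations~(\ref{eq:main}) and (\ref{eq:main2}) are proved from the equations without further approximation.

\subsection{Resonant self-dephasing}

If the particles were localized, the time average of a site projector would be a nontrivial conserved operator $Z$. Consider a small change $f_x(r)$ of the potential history. There are two possibilities. If the bath fluctuates appreciably along $f$, then it already samples this perturbation, and a conserved operator cannot respond to it. If the bath hardly fluctuates along $f$, then Eq.~(\ref{eq:SC}) says that the operator $\sum_x\int f_x(r)O_x(r)\,dr$ is small, so that $Z$ again does not respond. Hence $Z$ commutes with all the $O_x$, and hopping then forces it to be spatially uniform.

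The idea that a self-consistent spectrum resonates with itself goes back to the theory of Anderson localization \cite{ATA}. Counting bath quanta to exclude conserved operators is familiar from proofs of return to equilibrium \cite{BFS}, which require a regular bath spectrum. The argument given here needs no information about the spectrum.

\subsection{Outline}

Sec.~\ref{sec:model} derives the self-consistent equations. In Sec.~\ref{sec:res} we show that a nearly conserved operator nearly commutes with the $O_x$. We deduce Eq.~(\ref{eq:main}) in Sec.~\ref{sec:deloc} and Eq.~(\ref{eq:main2}) in Sec.~\ref{sec:quantum}. Sec.~\ref{sec:prospects} returns to the ergodic-MBL transition.

\section{Derivation of the self-consistent equations in the Keldysh formalism}\label{sec:model}

\subsection{Hamiltonian description}

We take $N$ flavors that move in the same disorder and interact on each site,
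\begin{equation}\label{eq:HN}
H_N=\sum_{a=1}^N\hat h^a+\frac{U}{\sqrt N}\sum_{a<b}J_{ab}\sum_x\hat O^a_x\hat O^b_x .
\end{equation}
The $J_{ab}$ are independent standard Gaussian numbers, the same on every site, and $U\neq0$. For complex fermions, $\hat h=\Psi^\dagger h\Psi$ and $\hat O_x=\Psi^\dagger O_x\Psi-\frac12\mathrm{Tr}\,O_x$.

For the Wigner-Dyson and chiral classes we choose $O_x=P_x$. For the superconductor classes, $h$ is a Bogoliubov-de Gennes matrix and $O_x=\hat\sigma^3P_x$ is the charge density in Nambu space. In classes D and DIII the spinor $\Psi$ is of Majorana type, and the bilinears carry a factor $\frac12$. Since the interaction is a product of two densities, it respects the symmetries of each class. No conservation law will be used.

\subsection{Large-$N$ saddle point}\label{sec:saddle}

The average over $J_{ab}$ on the Keldysh contour $\mathcal{C}$ produces the weight
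\begin{equation}
\exp\Big\{-\frac{U^2}{4N}\sum_{x,y}\int_{\mathcal{C}}dt\int_{\mathcal{C}}dt'\Big[\sum_a\hat O^a_x(t)\hat O^a_y(t')\Big]^2\Big\},
\end{equation}
up to terms of order $N^0$ in the exponent. As in the theory of quantum spin glasses \cite{BM,SY}, we decouple the square with a bilocal field. The action is proportional to $N$, and at the saddle point each flavor has the weight
\begin{equation}
\exp\Big\{-\frac12\sum_{x,y}\int_{\mathcal{C}}\int_{\mathcal{C}}\WW_{xy}(t,t')\,\hat O_x(t)\hat O_y(t')\Big\},\qquad
\WW_{xy}(t,t')=U^2\big\langle \mathrm{T}_{\mathcal{C}}\,\hat O_x(t)\hat O_y(t')\big\rangle .
\end{equation}
This is the influence functional of a Gaussian bosonic field $b_x(t)$, coupled through $\sum_xb_x\hat O_x$. In equilibrium its free correlator obeys
\begin{equation}\label{eq:SCq}
\langle b_x(t)b_y(0)\rangle_0=\WW_{xy}(t)=U^2\langle\hat O_x(t)\hat O_y\rangle .
\end{equation}
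The zero-frequency part of $b$ is a classical static field. At finite $T$ the quenched average requires replicas. The couplings between replicas are time independent, and only reweight the distribution of this static field.

We therefore use the following definition for a finite sample. Let $\mathcal{M}$ be the von Neumann algebra of the flavor and the free bath. Let $\langle\cdots\rangle_0$ be the product of the normalized flavor trace and the thermal state of the free bath. An \emph{equilibrium solution} is a faithful normal state $\langle\cdots\rangle$ on $\mathcal{M}$ that satisfies Eq.~(\ref{eq:SCq}) and the Kubo-Martin-Schwinger (KMS) condition for the coupled dynamics. (See Ref.~\cite{DJP} for the construction of coupled dynamics and KMS states.) Any positive reweighting of the static field is allowed, so replica symmetry is not assumed.

\subsection{Classical noise}

At $T=\infty$ the state is a trace, so $\WW$ is real and $b$ is a classical field $\phi$. For each noise history the flavor is a free Fermi gas, and Wick's theorem gives $\langle\hat O_x(t)\hat O_y\rangle=\frac n4(O_x(t),O_y)$. This is Eq.~(\ref{eq:SC}) with $F=1$ and $g^2=nU^2/4$. For Majorana spinors $g^2=nU^2/8$.

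At finite $T$, the AAK approximation keeps classical noise but suppresses energy transfers above $T$. The thermal factor in the outscattering rate at the Fermi level is $2\coth(\omega/2T)-2\tanh(\omega/2T)$ \cite{LLF,MvD}. Dividing by its classical limit $4T/\omega$ gives
\begin{equation}
F(\omega)=\frac{\omega/T}{\sinh(\omega/T)},
\end{equation}
which satisfies Eq.~(\ref{eq:F}). The coupling $g$ may depend on $T$ in any way.

\section{Response of a nearly conserved operator}\label{sec:res}

\subsection{Notation}

We write $\|X\|^2=(X,X)$, so that $\|P_x\|=\|O_x\|=1$. The symbol $\lesssim$ hides constants that depend at most on $d$. The evolution $\UU$ is well defined, because the unbounded part of the Hamiltonian is on-site and can be removed by passing to the interaction picture.

Since the noise is stationary, averages of traces of Heisenberg operators are unchanged by a common shift of all times. We use this repeatedly. We also need three elementary bounds:
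\begin{equation}\label{eq:elem}
\sum_x\|[O_x(r),X]\|^2\le4\|X\|^2,\qquad
\|\dot O_x(r)\|\le2W,\qquad
\sum_x\|[\dot O_x(r),X]\|^2\le(8W)^2\|X\|^2 .
\end{equation}
The first follows from $\|[O_x,X]\|\le\|P_xX\|+\|XP_x\|$. For the second, the $O_x$ commute with one another, so $\dot O_x=i[h,O_x](r)$. The third follows from the first and the identity $[[h,O_x],X]=[h,[O_x,X]]-[O_x,[h,X]]$.

Fix a site $y$, an averaging time $\tau$, and a longer time $t_1=K\tau$ with $K\ge1$. Define
\begin{equation}
Z(s)=\frac1\tau\int_s^{s+\tau}P_y(t)\,dt,\qquad Z=Z(0),\qquad A=Z(t_1-\tau),\qquad
\Delta=\sup_{|s|\le t_1}\|Z(s)-Z\| .
\end{equation}
Thus $Z$ and $A$ are the same time average, taken at the two ends of the window $[0,t_1]$. The drift $\Delta\le2$ measures how far $Z$ is from being conserved. Since $0\le A\le1$, we have $\|[A,X]\|\le\|X\|$ for all $X$.

Let $\KK$ be the real Hilbert space of square-integrable functions $f_x(r)$ on $\mathbb{Z}^d\times[0,t_1]$, with norm $|f|$. Let $\Cov$ be the covariance operator of the noise on $\KK$, and set
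\begin{equation}
\Phi f=\sum_x\int_0^{t_1}f_x(r)O_x(r)\,dr .
\end{equation}
A map $\Gamma$ from $\KK$ to operators, with kernel $\Gamma_{xr}$, has Hilbert-Schmidt norm $\|\Gamma\|_\HS^2=\sum_x\int\|\Gamma_{xr}\|^2dr$. For any orthonormal family $f_k$, Bessel's inequality gives $\sum_k\|\Gamma f_k\|^2\le\|\Gamma\|^2_\HS$.

\subsection{Functional derivatives}

Write $\nabla_{xr}=\delta/\delta\phi_x(r)$. For $0<r<r'<t$, Eq.~(\ref{eq:U}) gives
\begin{equation}\label{eq:der}
\nabla_{xr}P_y(t)=i[O_x(r),P_y(t)],\qquad
\nabla_{xr}\nabla_{x'r'}P_y(t)=-\big[O_x(r),[O_{x'}(r'),P_y(t)]\big].
\end{equation}
Derivatives at times later than $t$ vanish. We apply the first bound of Eq.~(\ref{eq:elem}) once or twice, and then average over $t$. With $\kappa=4$, this gives
\begin{equation}\label{eq:derb}
\|\nabla Z\|_\HS^2\le\kappa\tau,\qquad
\|\nabla A\|_\HS^2\le\kappa t_1,\qquad
\|\nabla\nabla A\|_\HS^2\le\kappa^2t_1^2 .
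\end{equation}

\subsection{Resonant perturbations}\label{sec:resonant}

Let $Q$ be the spectral projection of $\Cov$ onto $[1/t_1,\infty)$. Choose any finite orthonormal set $e_1,\dots,e_m$ in its range. Since $\Cov-t_1^{-1}\sum_je_je_j^{\mathsf T}\ge0$, the noise on the window has the same distribution as
\begin{equation}\label{eq:split}
\phi=\phi'+t_1^{-1/2}\sum_j\xi_je_j .
\end{equation}
Here $\phi'$ is Gaussian, and the $\xi_j$ are standard Gaussian numbers independent of each other and of $\phi'$.

Write $\partial_j=\partial/\partial\xi_j$, and introduce the number operator $\mathcal{N}=\sum_j(\xi_j-\partial_j)\partial_j$. Gaussian integration by parts gives the standard identities \cite{Nualart}
\begin{equation}\label{eq:OU}
(X,\mathcal{N}Y)=\sum_j(\partial_jX,\partial_jY),\qquad
\|\mathcal{N}Y\|^2=\sum_{j,k}\|\partial_j\partial_kY\|^2+\sum_j\|\partial_jY\|^2 .
\end{equation}
Now $\partial_j=t_1^{-1/2}\nabla_{e_j}$. Bessel's inequality and Eq.~(\ref{eq:derb}) therefore imply
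\begin{equation}
\sum_j\|\partial_jZ\|^2\le\kappa/K,\qquad
\sum_j\|\partial_jA\|^2\le\kappa,\qquad
\|\mathcal{N}A\|^2\le\kappa^2+\kappa\le2\kappa^2 .
\end{equation}
By the Cauchy-Schwarz inequality,
\begin{equation}
\sum_j\|\partial_jA\|^2=(Z,\mathcal{N}A)+(A-Z,\mathcal{N}A)\le\kappa K^{-1/2}+\sqrt2\,\kappa\,\|A-Z\| .
\end{equation}
The right-hand side does not depend on $m$. Taking the supremum over orthonormal sets, we obtain
\begin{equation}\label{eq:interp}
\|(\nabla A)\,Q\|_\HS^2\le\kappa\,t_1\big(K^{-1/2}+\sqrt2\,\|A-Z\|\big).
\end{equation}
Only Eqs.~(\ref{eq:derb}) and (\ref{eq:split}), with $\kappa\ge1$, were used here.

Next define $\Gamma f=i[\Phi f,A]$, whose kernel is $\Gamma_{xr}=i[O_x(r),A]$. By Eq.~(\ref{eq:der}), $\Gamma_{xr}=\nabla_{xr}A$ for $r\le t_1-\tau$. For later $r$, the difference is the commutator of $O_x(r)$ with an operator $X$ of norm $\|X\|\le1$. Hence $\|\Gamma-\nabla A\|_\HS^2\le4\tau$. Since $\|A-Z\|\le\Delta$, Eq.~(\ref{eq:interp}) gives
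\begin{equation}\label{eq:res}
\|\Gamma Q\|_\HS\lesssim\sqrt{t_1}\,\big(\Delta+K^{-1/2}\big)^{1/2}.
\end{equation}

\subsection{Nonresonant perturbations}\label{sec:nonres}

This is the only step that uses self-consistency. Because of the thermal factor $F$, we first remove frequencies above a cutoff $\Omega\ge1/t_1$. Fix a real even function $k$ whose Fourier transform is smooth, supported in $[-1,1]$, and satisfies $|\tilde k|\le\tilde k(0)=1$. Define $\tilde\Phi$ and $\tilde\Gamma$ in the same way as $\Phi$ and $\Gamma$, with $O_x(r)$ replaced by $\int k(s)\,O_x(r+s/\Omega)\,ds$. Since $\int k=1$, the last bound of Eq.~(\ref{eq:elem}) gives
\begin{equation}\label{eq:filter}
\|\Gamma-\tilde\Gamma\|_\HS\le\sqrt{t_1}\,\frac{8W}{\Omega}\int|s\,k(s)|\,ds\lesssim\sqrt{t_1}\,\frac W\Omega .
\end{equation}

For $f\in\KK$, let $\mu_f$ be the spectral measure of the time translates of $\Phi f$. Then $\|\tilde\Phi f\|^2=\int|\tilde k(\omega/\Omega)|^2d\mu_f$. Equation~(\ref{eq:SC}) says that $f\cdot\Cov f=g^2\int F\,d\mu_f$. By Eq.~(\ref{eq:F}),
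\begin{equation}\label{eq:dom}
\|\tilde\Phi f\|^2\le g^{-2}e^{\Omega/T}\,f\cdot\Cov f .
\end{equation}
On the range of $1-Q$ we have $\Cov\le1/t_1$. Using $\|\tilde\Gamma f\|\le\|\tilde\Phi f\|$, we conclude that
\begin{equation}\label{eq:nonres}
\|\tilde\Gamma(1-Q)f\|^2\le\frac{e^{\Omega/T}}{g^2t_1}\,|f|^2 .
\end{equation}

\subsection{Results}\label{sec:comm}

Fix any site $x$. Divide $[0,t_1]$ into $M=\lceil\Omega t_1\rceil\le2\Omega t_1$ intervals $[r_k,r_k+a]$, where $a=t_1/M\le1/\Omega$. Let $f_k$ equal $a^{-1/2}$ on the $k$th interval at site $x$, and zero elsewhere. These functions are orthonormal.

For $r$ in the $k$th interval, $[O_x(r),A]$ differs from $[O_x(r_k),Z(r_k)]$ by at most $2Wa+2\Delta$ in norm. By stationarity, the latter commutator has norm $\|[O_x,Z]\|$. Therefore
\begin{equation}\label{eq:lower}
\Big(\sum_k\|\Gamma f_k\|^2\Big)^{1/2}\ge\sqrt{t_1}\,\big(\|[O_x,Z]\|-2W/\Omega-2\Delta\big).
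\end{equation}
On the other hand, $\Gamma=\Gamma Q+(\Gamma-\tilde\Gamma)(1-Q)+\tilde\Gamma(1-Q)$. Bessel's inequality for the first two terms, and Eq.~(\ref{eq:nonres}) for the third, give
\begin{equation}\label{eq:upper}
\Big(\sum_k\|\Gamma f_k\|^2\Big)^{1/2}\le\|\Gamma Q\|_\HS+\|\Gamma-\tilde\Gamma\|_\HS+\Big(\frac{Me^{\Omega/T}}{g^2t_1}\Big)^{1/2}.
\end{equation}
Combining Eqs.~(\ref{eq:res}), (\ref{eq:filter}), (\ref{eq:lower}), and (\ref{eq:upper}), and using $\Delta\le2$, we arrive at
\begin{equation}\label{eq:key}
\varepsilon\equiv\sup_x\|[O_x,Z]\|\lesssim\big(\Delta+K^{-1/2}\big)^{1/2}+\frac W\Omega+\Big(\frac{\Omega\,e^{\Omega/T}}{g^2t_1}\Big)^{1/2}.
\end{equation}

\section{Delocalization}\label{sec:deloc}

\subsection{Equilibration across a bond}

Let $z_x=(P_x,Z)$. These numbers are nonnegative and sum to one, and $z_y=\bar p_{yy}(\tau)$. We show that they vary slowly in space when $\varepsilon$ is small.

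Since $(1-P_x)[O_x,Z]P_x=-(1-P_x)ZO_x$, and $O_x$ is unitary on site $x$, we have
\begin{equation}\label{eq:off}
\|(1-P_x)ZP_x\|\le\varepsilon .
\end{equation}
For nearest neighbors $x,x'$, let $R=P_xRP_{x'}$ be the inverse of the block $P_{x'}hP_x$. Write $H=h+\sum_{x''}\phi_{x''}(0)O_{x''}$. The noise is on-site, so $P_{x'}HR=P_{x'}$ and $RHP_x=P_x$. Thus
\begin{equation}\label{eq:bond}
[H,R]=P_{x'}-P_x+(1-P_{x'})HR-RH(1-P_x).
\end{equation}
By stationarity, $(Z(s),R(s))$ does not depend on $s$. Differentiating at $s=0$ gives
\begin{equation}
|(Z,[H,R])|=|(\dot Z,R)|\le\frac{2}{w\tau}.
\end{equation}
Since $\E\,\phi_x^2\le g^2$, both $\|HR\|$ and $\|RH\|$ are at most $(W+g)/w$. By Eq.~(\ref{eq:off}), each of the last two terms of Eq.~(\ref{eq:bond}) has overlap at most $\varepsilon(W+g)/w$ with $Z$. Hence
\begin{equation}\label{eq:lip}
|z_x-z_{x'}|\le\ell\equiv\frac{2(W+g)\,\varepsilon+2/\tau}{w}.
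\end{equation}
Every site within $z_y/2\ell$ steps of $y$ therefore has $z_x\ge z_y/2$. There are at least $(z_y/2d\ell)^d$ such sites. Since $\sum_xz_x=1$,
\begin{equation}\label{eq:zy}
z_y\lesssim\ell^{\,d/(d+1)} .
\end{equation}

\subsection{Choice of the averaging time}

It remains to find a $\tau$ for which the drift is small. Write $p_{yy}(t)=\int e^{i\omega t}\mu(d\omega)$, where $\mu$ is a probability measure. Then
\begin{equation}\label{eq:drift}
\Delta^2=\sup_{|s|\le K\tau}\int|e^{i\omega s}-1|^2\,\Big|\frac{e^{i\omega\tau}-1}{\omega\tau}\Big|^2d\mu
\le4\int\min\Big\{(K\omega\tau)^2,\,1,\,\frac{4}{(\omega\tau)^2}\Big\}\,d\mu .
\end{equation}
For each $\omega\ne0$, the integral of the last integrand over $\ln\tau$ is $1+\ln2K$. For $\omega=0$ it is zero. The range $\sqrt{t\,t_0}\le\tau\le t$ has length $L/2$ in $\ln\tau$. It therefore contains a $\tau$ with
\begin{equation}
\Delta^2\le8\,(1+\ln2K)/L .
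\end{equation}

We use this $\tau$, and choose $K=L$ and $\Omega=WL^{1/4}$. Note that $t_1\ge\tau\ge t_0e^{L/2}$, while $Wt_0\ge1$ and $g^2t_0\ge W$. In particular $\Omega t_1\ge1$, as required. The condition $L\ge(4W/T)^{4/3}$ gives $\Omega/T\le L/4$, so that
\begin{equation}
\frac{\Omega\,e^{\Omega/T}}{g^2t_1}\le L^{1/4}e^{-L/4},\qquad \frac1\tau\le We^{-L/2}.
\end{equation}
Equations~(\ref{eq:key}), (\ref{eq:lip}), and (\ref{eq:zy}) now yield
\begin{equation}\label{eq:ztau}
\varepsilon\lesssim\Big(\frac{\ln L}{L}\Big)^{1/4},\qquad
\bar p_{yy}(\tau)\lesssim\left[\frac{W+g}{w}\Big(\frac{\ln L}{L}\Big)^{1/4}\right]^{\frac d{d+1}} .
\end{equation}

\subsection{Results}

The time $\tau\le t$ in Eq.~(\ref{eq:ztau}) may depend on $y$. We transfer the bound to the time $t$ by positivity. Let $Y_y(s)=s^{-1}\int_0^sP_y(r)\,dr$, so that $Y_y(\tau)=Z$ and
\begin{equation}\label{eq:fejer}
\big(Y_x(s),Y_y(s)\big)=\frac1s\int_{-s}^s\Big(1-\frac{|r|}s\Big)p_{xy}(r)\,dr .
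\end{equation}
Since $p_{xy}\ge0$, we have $\|Z\|^2\le2\bar p_{yy}(\tau)$, and $s\|Y_y(s)\|$ increases with $s$.

Choose a multiple $s'$ of $\tau$ in $[2t,4t]$. Then $Y_y(s')$ is an average of time translates of $Z$, so that $\|Y_y(s')\|\le\|Z\|$. Hence $\|Y_y(2t)\|^2\le4\|Z\|^2\le8\bar p_{yy}(\tau)$. Finally, Eq.~(\ref{eq:fejer}) with $s=2t$ gives
\begin{equation}
\bar p_{xy}(t)\le4\,\|Y_x(2t)\|\,\|Y_y(2t)\| .
\end{equation}
Together with Eq.~(\ref{eq:ztau}) for the sites $x$ and $y$, this proves Eq.~(\ref{eq:main}).

If $\bar p_{xy}\le\eta\ll1$ for all $x$, then at least half of the probability lies at distances $\gtrsim\eta^{-1/d}$ from $y$. This gives the bound on the displacement stated in Sec.~\ref{sec:results}. Moreover, for one-body operators $X,Y$ supported on a finite set $S$,
\begin{equation}
|(X(t),Y)|\le\|X\|_\op\|Y\|_\op\sum_{x,y\in S}p_{xy}(t).
\end{equation}
Thus the absolute value of every local bilinear correlator has vanishing time average. This is the physical content of Eq.~(\ref{eq:main}) in classes D and DIII, where there is no conserved density.

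Two extensions are immediate. First, if each flavor sees an independent disorder configuration obeying Eq.~(\ref{eq:h}), we include the disorder average in $\E$, and no step changes. Second, at $T=\infty$ the proof covers the SU(2) exchange interaction used for classes C and CI in Ref.~\cite{LLF}. There are then three operators $\hat s^iP_x$ on each site. The constant $\kappa$ becomes $12$, and $\|\dot O\|\le2W+2\sqrt3\,g$. No filter is needed, since $\Cov=g^2\Phi^\dagger\Phi$. Equation~(\ref{eq:main}) follows with $W$ replaced by $W+g$.

\section{Quantum bath at finite temperature}\label{sec:quantum}

We now prove Eq.~(\ref{eq:main2}). The sample is finite, and the constants in this section may depend on it. We use the norms $\|X\|^2=\langle X^\dagger X\rangle$ and $\|X\|_0^2=\langle X^\dagger X\rangle_0$, and two standard facts.

(i) On subsets of $\mathcal{M}$ that are bounded in operator norm, the norm defined by any faithful normal state induces the strong operator topology \cite{Tak}. For a bounded sequence, $\|X_j\|\to0$ is therefore equivalent to $\|X_j\|_0\to0$. It also implies $\|[Y,X_j]\|\to0$ for each fixed $Y\in\mathcal{M}$.

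(ii) In a KMS state, a conserved operator $Y\in\mathcal{M}$ lies in the centralizer of the state \cite{BR}. Consequently $\|XY\|\le\|Y\|_\op\|X\|$ for all $X\in\mathcal{M}$.

\subsection{Classical component of the bath}

Write $\WW_{xy}(t)=\int e^{-i\omega t}\,\mathsf{W}_{xy}(d\omega)$, where $\mathsf{W}$ is a positive matrix measure. By the KMS condition, the symmetrized correlator has the spectral measure $\frac12(1+e^{-\omega/T})\mathsf{W}$. Let $\Cov$ be the real covariance with the spectral measure
\begin{equation}\label{eq:Ccl}
e^{-|\omega|/T}\,\tfrac12\big(1+e^{-\omega/T}\big)\,\mathsf{W}(d\omega)\ \le\ \mathsf{W}(d\omega).
\end{equation}
Define $Q$ from this $\Cov$ as in Sec.~\ref{sec:resonant}. It has finite rank, because $\Cov$ is now of trace class on the window. Let $e_j$ be an orthonormal basis of its range.

By Eq.~(\ref{eq:Ccl}), the kernel $\WW-t_1^{-1}\sum_je_je_j^{\mathsf T}$ is positive. It has the same commutator part as $\WW$, and so defines a Gaussian bosonic field $b'$. On the window, the field
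\begin{equation}
b=b'+t_1^{-1/2}\sum_j\xi_je_j
\end{equation}
reproduces all correlation functions of the free bath. It may therefore be used to evaluate $\|\cdots\|_0$ through the Dyson series, which converges for all times. This is the analog of Eq.~(\ref{eq:split}).

\subsection{Resonant perturbations}

Take $\|B\|_\op\le1$. Define $Z(s)$, $Z$, $A$, and $\Phi$ as before, with $B$ and $\hat O_x$ in place of $P_y$ and $O_x$. Equation~(\ref{eq:der}) is unchanged. Estimating commutators in the operator norm gives Eq.~(\ref{eq:derb}) in the norm $\|\cdots\|_0$, with $\kappa=1+4\sum_x\|\hat O_x\|_\op^2$. Hence Eq.~(\ref{eq:interp}) holds in this norm.

Let $\tau\to\infty$ and $K\to\infty$. By the mean ergodic theorem, $Z$ converges in $\|\cdots\|$ to a conserved operator $Z_\infty\in\mathcal{M}$, with $\|Z_\infty\|_\op\le1$. By stationarity, $\|Z(s)-Z_\infty\|\to0$ uniformly in $s$. Fact (i) then gives $\|A-Z\|_0\to0$.

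Similarly, the commutator $[\hat O_x(r),A-Z_\infty]$ is a time translate of $[\hat O_x,Z(t_1-\tau-r)-Z_\infty]$. By (i) and stationarity, it tends to zero in both norms, uniformly in $r$. We can thus replace $\nabla A$ in Eq.~(\ref{eq:interp}) by the map
\begin{equation}
\Gamma f=i[\Phi f,Z_\infty],
\end{equation}
with a squared Hilbert-Schmidt error $o(t_1)+O(\tau)=o(t_1)$. It follows that $\langle G\rangle_0\to0$, where
\begin{equation}
G=\frac1{t_1}\sum_j(\Gamma e_j)^\dagger(\Gamma e_j).
\end{equation}
Bessel's inequality gives $0\le G\le\kappa$. Applying (i) to $G^{1/2}$, we find $\langle G\rangle\to0$. In the \emph{equilibrium} norm, therefore,
\begin{equation}\label{eq:resq}
\|\Gamma Q\|_\HS=o(\sqrt{t_1}).
\end{equation}

\subsection{Results}

We repeat Secs.~\ref{sec:nonres} and \ref{sec:comm} in the equilibrium norm. Equations~(\ref{eq:SCq}) and (\ref{eq:Ccl}) give Eq.~(\ref{eq:dom}) with $g^2=U^2$. By (ii), $\|\tilde\Gamma f\|\le2\|\tilde\Phi f\|$, so Eq.~(\ref{eq:nonres}) holds with an extra factor of 4. The derivative of $\hat O_x(r)$ is $i[\hat h,\hat O_x](r)$, which is bounded in operator norm. Hence Eqs.~(\ref{eq:filter}) and (\ref{eq:lower}) hold with $W$ replaced by a constant, with $Z_\infty$ in place of $Z$, and with $\Delta=0$.

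Using Eq.~(\ref{eq:resq}), and letting $t_1\to\infty$ at fixed $\Omega$, we obtain $\|[\hat O_x,Z_\infty]\|\le\mathrm{const}/\Omega$. Since $\Omega$ is arbitrary and the state is faithful,
\begin{equation}
[\hat O_x,Z_\infty]=0 .
\end{equation}
Because $Z_\infty$ is conserved, it commutes with $\hat O_x(t)$ for all $t$, and hence with $[\hat h,\hat O_x]$. It therefore commutes with $\mathcal{A}$. The left-hand side of Eq.~(\ref{eq:main2}) equals
\begin{equation}
\sum_k\langle V_k^\dagger Z_\infty V_k\rangle=\langle Z_\infty\rangle=\langle B\rangle ,
\end{equation}
which completes the proof.

For spinless fermions, $\hat O_x=c_x^\dagger c_x-\frac12$. On a bond, $[\hat O_{x'},[\hat h,\hat O_x]]$ is proportional to $h_{xx'}c_x^\dagger c_{x'}+\mathrm{H.c.}$ One more commutator with $\hat O_x$ separates the two terms. On a connected sample, further commutators give $c_x^\dagger c_{x'}$ for all pairs of sites. These bilinears generate every number-conserving operator, as claimed in Sec.~\ref{sec:results}.

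\section{Prospects for the ergodic-MBL transition}\label{sec:prospects}

Higher-order interference and self-consistency of the bath were the two ingredients missing from the dephasing catastrophe scenario \cite{LLF,LF}. We have included both, and no localized phase appears. This conclusion does not depend on the conductance being large, on the symmetry class, or on the bath being diffusive. For the Gaussian theories defined by Eqs.~(\ref{eq:SC}) and (\ref{eq:SCq}), there is no $T_{MBL}>0$.

The results have definite limits. Equation~(\ref{eq:main}) excludes localization, but it is much weaker than the diffusive law $p_{yy}\sim t^{-d/2}$. We have not shown that the dc conductivity is nonzero, and we have not computed a dephasing rate. Both appear to require regularity of the self-consistent spectrum, which our argument avoids. At finite temperature, Eq.~(\ref{eq:main}) rests on the classical model for Pauli blocking. Equation~(\ref{eq:main2}) does not, but it concerns finite samples and gives no rate. It applies to every equilibrium solution; we have not proved that one exists at each $T<\infty$.

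Finally, the limit $N\to\infty$ is taken before the limit of long times. There is thus no conflict with MBL at finite $N$ \cite{BAA,Imbrie}, or with the rare voids of Refs.~\cite{McC,Jac}. The Gaussian property enters through Eq.~(\ref{eq:split}), which lets the bath fluctuate independently along every direction in which it has weight. A bath made of finitely many local degrees of freedom need not have this freedom. A theory of the transition from the ergodic side must therefore go beyond the Gaussian bath.

\appendix

\section{Existence and uniqueness for classical noise}\label{app}

Consider the set of real, stationary, positive-definite kernels $C_{xy}(t)$ with
\begin{equation}
C_{xx}(0)\le g^2,\qquad C_{xx}(0)-C_{xx}(t)\le2g^2W^2t^2 .
\end{equation}
This set is convex. By the Arzel\`a-Ascoli theorem, it is compact under locally uniform convergence of each entry. The right-hand side of the noise condition in Eq.~(\ref{eq:SC}) maps the set into itself, because $\|O_x(t)-O_x\|\le2W|t|$ and $F\le1$.

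This map is continuous. Convergence of the kernels implies convergence in distribution of the noise, in $L^2$ of bounded time intervals, on each finite set of sites. By the Dyson series in $h$, the quantity $\tr\,O_x(t)O_y$ is a bounded continuous function of the noise in this topology. Multiplication by $F$ preserves weak convergence of the spectral measures. The Schauder-Tychonoff theorem therefore gives a solution.

Now let $F=1$, and let $\delta C(t)$ be the difference of two solutions, viewed as an operator on $\ell^2(\mathbb{Z}^d)$. It obeys $\|\delta C(t)\|_\op\le2g^2$. For real unit vectors $u,v$, write $O_u=\sum_xu_xO_x$. Interpolate linearly between the two covariances. By Gaussian integration by parts and Eq.~(\ref{eq:der}), the derivative of $(O_u(t),O_v)$ along the interpolation is
\begin{equation}
\int_{0<r<r'<t}dr\,dr'\sum_{x,x'}\delta C_{xx'}(r-r')\,\E\,\tr\big([O_{x'}(r'),O_u(t)]\,[O_x(r),O_v]\big).
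\end{equation}
(One first restricts the noise to a finite box and then removes the restriction.) By Eq.~(\ref{eq:elem}), the integrand is at most $4\|\delta C(r'-r)\|_\op$ in absolute value. Thus
\begin{equation}
\|\delta C(t)\|_\op\le4g^2\int_0^t(t-s)\,\|\delta C(s)\|_\op\,ds .
\end{equation}
Iteration gives $\delta C=0$.

\end{document}
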